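# Stable maps of arbitrary genus and the space of formal paths

Claude

*Autonomous unpublished manuscript*

## Introduction

**(0.1)** This paper determines how stable maps of any genus give rise to infinitesimal paths. Let $X$ be a smooth, geometrically connected projective variety of dimension $n\ge1$ over a field $k$ of characteristic $0$. Kapranov [K] integrated the free Lie algebroid on $T_X$ to a formal groupoid $\widehat\Pi_X$ of infinitesimal unparametrized paths. His Theorem 7.3.5 asserts that there are morphisms $\widehat M_\beta\to\widehat\Pi_X$ compatible with source, target and composition. Here $\widehat M_\beta$ is the formal neighborhood, in $\overline M_{0,2}(X,\beta)$, of the locus where the marked points are joined by a contracted chain. The morphisms are meant to be given by holonomy from one marked point to the other.

One would like such a theorem in every genus. We show that its statement has to be changed, already in genus $0$, and we prove the changed statement in all genera.

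The difficulty is visible on the conics $z_1z_2=ab$ with $a,b$ nilpotent. The integral of $z_2\,dz_1$ from $(a,b)$ to $(\lambda a,b/\lambda)$ is $ab\log\lambda$. It depends on the path, and it is not algebraic in $\lambda$.

**(0.2)** A *ghost* of type $(h,r)$ is a connected contracted subcurve of genus $h$ which contains both marked points and meets the rest of the curve in $r$ nodes. We introduce the stack $\widetilde M_{g,\beta}$ of stable maps equipped with a ghost and a de Rham path in its formal neighborhood.

Our main result, Theorem 4.1.1, gives canonical holonomy morphisms
$$\widetilde u:\widetilde M_{g,\beta}\longrightarrow\widehat\Pi_X$$
for all $X$, $g$ and $\beta$, compatible with source, target and composition.

**(0.3)** Three further results show that this theorem is sharp.

* *The path cannot be forgotten* (Theorem 5.1.1). In any degeneration of smooth curves mapped birationally onto their images, the holonomy determines the de Rham path, taken without punctures at the marked points. Thus the holonomy is single-valued exactly when $(h,r)=(0,1)$.
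* *The image is known* (Theorem 6.1.1). Over a local Artinian ring with maximal ideal $\mathfrak m$, it consists of the paths whose iterated integrals of length $d$ lie in $\mathfrak m^d$. Every path has this form after a finite flat base change. Over $\mathbb C$, genus $0$ gives the whole image if and only if $X$ is rationally connected.
* *The original statement is false* (Theorem 7.1.1). For $X=\mathbb P^n$, $n\ge2$, no morphisms as in [K, Theorem 7.3.5] exist, whether given by holonomy or not. For arbitrary $X$, the single-valued holonomy extends to the formal neighborhoods in all genera and degrees only if $X$ is a curve.

**(0.4)** The description of a formal path by Chen's iterated integrals [C], and the idea of mapping Kontsevich spaces to $\widehat\Pi_X$, come from [K]. We use the construction of $\widehat\Pi_X$ given there, but not its Theorem 7.3.5.

De Rham paths are due to Deligne [De]. In §3 we adapt the usual construction of the universal unipotent connection, used for semistable curves in [AIK] and [CDS], to the formal neighborhood of a subcurve over a nonreduced base. Iterated integrals on the nearby fibre of a plane curve singularity were studied by Kaenders [Kae]. The commutator argument in §6 is the one behind Chow's theorem in control theory.

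**(0.5)** In §1 we recall $\widehat\Pi_X$. In §§2–3 we construct $\widetilde M_{g,\beta}$, and in §4 the morphism $\widetilde u$. The results of (0.3) are proved in §§5–7, where $k$ is assumed algebraically closed.

Test schemes are of finite type over $k$. All constructions are local on them, so we take $S=\operatorname{Spec}A$. We write $\mathfrak n$ for the nilradical of $A$, and a subscript $0$ for base change to $A_0=A/\mathfrak n$. Connections on $X$ need not be flat.

## 1. Reminder on the formal path groupoid

**(1.1) Points.** Let $U\subset X$ be an affine open set with étale coordinates $z_1,\dots,z_n$. For a word $w=i_1\dots i_d$ put $|w|=d$ and $D_w=D_{i_1}\cdots D_{i_d}$, and define $\partial_w$, $\nabla_w$ similarly.

By [K, (6.2), A.4.10, A.6.5], an $S$-point of $\widehat\Pi_X$ with target $q:S\to U$ is a finite sum
$$\xi=\sum_w\xi_wD_w\in A\langle D_1,\dots,D_n\rangle$$
which is group-like for the coproduct making the $D_i$ primitive. This means that $\xi_\emptyset=1$ and that the $\xi_w$ satisfy the shuffle relations. The $\xi_w$ with $w\ne\emptyset$ are nilpotent. The source $p$ is given by $p^*\phi=\sum\xi_w\,q^*(\partial_w\phi)$, and composition is multiplication.

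For a bundle with connection $E$ on $U$, the map $v\mapsto\sum\xi_w\,q^*(\nabla_wv)$ induces an isomorphism
$$\xi_E:p^*E\to q^*E.$$
It does not depend on the coordinates and is compatible with composition.

**(1.2) Unipotent connections.** Call $E$ unipotent if it is an iterated extension of copies of $(\mathcal O,d)$. The $\xi_E$ for unipotent $E$ determine $\xi$. Indeed, take $E=\mathcal O_U\otimes k\langle Y_1,\dots,Y_n\rangle/(\deg>d)$ with $\nabla_i=\partial_i+Y_i$. Then $\xi_E(1)=\sum_{|w|\le d}\xi_wY_w$.

**(1.3) Line integrals.** For a $1$-form $\theta=\sum\phi_i\,dz_i$, consider the connection with basis $v_0,v_1$ and $\nabla v_0=0$, $\nabla v_1=\theta v_0$. Then $\xi_E(v_1)=v_1+I_\xi(\theta)v_0$, where
$$I_\xi(\theta)=\sum_{w,i}\xi_{wi}\,q^*(\partial_w\phi_i).$$
So $I_\xi$ extends to a continuous $A$-linear functional on the formal relative $1$-forms on $X\times S$ along the graph of $q$. It is compatible with base change and additive under composition, and $I_\xi(d\phi)=p^*\phi-q^*\phi$.

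## 2. Ghosts and their cohomology

**(2.1) Ghosts.** Let $m=(C,x,y,f)$ be an $S$-point of $\overline M_{g,2}(X,\beta)$.

**(2.1.1) Definition.** *A ghost of type $(h,r)$ in $m$ is a closed subscheme $G\subset C_0$ with the following properties.*

*(a) $C_0$ is obtained by gluing $G$ to a closed subscheme $T$ along $P=G\cap T$. Both $G$ and $T$ are flat families of nodal curves over $S_0$. The scheme $P$ is finite étale of degree $r$ over $S_0$ and lies in the smooth loci of both.*

*(b) $G$ has connected fibres of arithmetic genus $h$ and contains $x_0$ and $y_0$, and $f|_G$ factors through $S_0$.*

Let $\mathcal N_{g,\beta}$ be the stack of pairs $(m,G)$. Let $\widehat M_{g,\beta}$ be the stack of those $m$ which admit a ghost étale locally. Gluing $y$ to $x'$, when $fy=f'x'$, defines compositions on both. The stack $\widehat M_{0,\beta}$ is contained in Kapranov's $\widehat M_\beta$, and they have the same Artinian points.

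**(2.2) De Rham cohomology.** Let $\mathcal J\subset\mathcal O_C$ be the ideal of $G$, and let $\widehat C$ be the completion of $C$ along $G$. All sheaves are now taken on $\widehat C$. We treat two cases together:
$$\Omega=\omega_{C/S}(x+y),\qquad\text{or}\qquad \Omega=\omega_{C/S}\ \text{ with } r\ge1.$$
When the cases must be distinguished, objects of the second carry the sign $\flat$.

In either case there is a derivation $d:\mathcal O\to\Omega$. A connection on $\widehat C$ means a vector bundle $E$ with an $A$-linear map $\nabla:E\to E\otimes\Omega$ satisfying the Leibniz rule. We write $H^i_\nabla(E)$ for the hypercohomology of this complex.

**(2.2.1) Lemma.** *(a) We have $d\mathcal J\subset\mathcal J\Omega$. If $\mathfrak n^j=0$, then $d:\mathcal J^j\to\mathcal J^j\Omega$ is bijective.*

*(b) We have $H^0_\nabla(\mathcal O)=A$ and $H^i_\nabla(\mathcal O)=0$ for $i\ge2$. The module $H=H^1_\nabla(\mathcal O)$ is projective and commutes with base change. Its rank is $2h+r+1$ in the first case and $2h+r-1$ in the second.*

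*Proof:* (a) Away from $P$ we have $\mathcal J=\mathfrak n\mathcal O$, and both claims are clear. Near $P$, an étale local model is $\mu\nu=t$, with $t\in\mathfrak n$ and $\mathcal J=(\mathfrak n,\nu)$. The sheaf $\Omega$ is generated there by $d\nu/\nu$, so $d\mathcal J\subset\mathcal J\Omega$.

For $i\ge j$ the sheaf $\mathcal J^i/\mathcal J^{i+1}$ is supported on $P$, and in this model it equals
$$\bigoplus_{l=1}^{i}(\mathfrak n^{i-l}/\mathfrak n^{i-l+1})\,\nu^l .$$
On the $l$th summand, $d$ is multiplication by $l\,d\nu/\nu$. Hence $d$ is bijective on the graded pieces, and so on the completions.

(b) First let $A$ be reduced. By (a) with $j=1$, our complex is quasi-isomorphic to $\mathcal O_G\to\omega_{G/S}(D)$, where $D=P+x+y$ or $D=P$. Since $\deg D>0$, we have $H^1(G,\omega_{G/S}(D))=0$. Thus $H$ is an extension of $H^1(G,\mathcal O)$ by $H^0(G,\omega_{G/S}(D))$. These modules are projective of ranks $h$ and $h+\deg D-1$, and they commute with base change.

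In general, let $K$ be the Čech complex of $\mathcal O\to\Omega$ for a finite affine cover, and let $K'$ be the cone of $A\to K$. This is a bounded complex of flat $A$-modules. By the reduced case, $K'\otimes A_0$ has a single cohomology module $H_0$, which is projective and lies in degree $1$.

Filtering by powers of $\mathfrak n$, we see that $K'\otimes Q$ has cohomology only in degree $1$ for every $A$-module $Q$. Hence $K'\simeq H[-1]$, with $H$ flat and $H/\mathfrak nH=H_0$. So $H$ is finitely generated and projective. The base change map is a map of projective modules which is an isomorphism modulo nilpotents, hence an isomorphism. ∎

## 3. De Rham paths

**(3.1) The universal connection.** A connection on $\widehat C$ is *unipotent* if it is an iterated extension of constant connections $Q\otimes_A\mathcal O$, with $Q$ finitely generated projective. By (2.2.1), such connections have $H^2_\nabla=0$. Extensions of $Q\otimes\mathcal O$ by $E$ are classified by their connecting maps $Q\to H^1_\nabla(E)$.

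Put $\mathcal B_0=\mathcal O$, and let
$$0\to\mathcal B_d\to\mathcal B_{d+1}\to H^1_\nabla(\mathcal B_d)\otimes\mathcal O\to0$$
be the extension whose connecting map is the identity. By induction, the long exact sequence gives
$$H^0_\nabla(\mathcal B_d)=A,\qquad H^1_\nabla(\mathcal B_d)=H^{\otimes(d+1)},$$
and shows that $H^1_\nabla(\mathcal B_d)\to H^1_\nabla(\mathcal B_{d+1})$ is zero. Thus $\mathcal B=\bigcup\mathcal B_d$ satisfies
$$H^0_\nabla(\mathcal B)=A,\qquad H^1_\nabla(\mathcal B)=0,\qquad \mathcal B_d/\mathcal B_{d-1}=H^{\otimes d}\otimes\mathcal O. \tag{3.1.1}$$
Choose an $A$-linear map $e:y^*\mathcal B\to A$ with $e(1)=1$.

**(3.1.2) Lemma.** *Let $E$ be unipotent and $\ell\in(y^*E)^\vee$. There is a unique horizontal map $\varphi_\ell:E\to\mathcal B$ with $e\circ y^*\varphi_\ell=\ell$.*

*Proof:* By (3.1.1) and dévissage, $H^1_\nabla(E^\vee\otimes\mathcal B)=0$. So $\operatorname{Hom}_\nabla(E,\mathcal B)$ and $(y^*E)^\vee$ are both exact functors of $E$. They agree on constant connections. ∎

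Thus $(\mathcal B,e)$ is canonical. It commutes with base change, because $H$ does. The functional $e\otimes e$ defines a horizontal product on $\mathcal B$. By uniqueness this product is commutative, associative and unital, and $\varphi_{\ell\otimes\ell'}=\varphi_\ell\varphi_{\ell'}$.

**(3.2) Paths.** A *de Rham path* is a natural $A$-linear isomorphism $\gamma_E:x^*E\to y^*E$, defined for unipotent $E$ and compatible with tensor products. Put $B=x^*\mathcal B$.

**(3.2.1) Proposition.** *De Rham paths correspond bijectively to $A$-algebra homomorphisms $\chi:B\to A$. If $H$ is free, then $B$ is a polynomial algebra over $A$ whose generators are indexed by the Lyndon words in a basis of $H$.*

*Proof:* By (3.1.2), the formulas
$$\chi=e\circ\gamma_{\mathcal B},\qquad \ell(\gamma_Ev)=\chi\big((x^*\varphi_\ell)(v)\big)$$
identify natural transformations with linear maps $B\to A$. Compatibility with tensor products corresponds to multiplicativity of $\chi$, and it implies invertibility by duality.

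For $d\ge1$ we have $H^0_\nabla(\mathcal B/\mathcal B_{d-1})=H^1_\nabla(\mathcal B_{d-1})=H^{\otimes d}$. So all horizontal sections of $\mathcal B/\mathcal B_{d-1}$ lie in $\mathcal B_d/\mathcal B_{d-1}$. By induction, the filtration is canonical and $\mathcal B_d\mathcal B_{d'}\subset\mathcal B_{d+d'}$.

The connecting map $H^{\otimes d}\to H^{\otimes(d-1)}\otimes H$ of $\mathcal B_d/\mathcal B_{d-2}$ is the identity. By the Leibniz rule, it is a derivation of the associated graded product. This is the recursion which defines the shuffle product. So $\operatorname{gr}B$ is the shuffle algebra on $H$, which is polynomial on the Lyndon words [Re, Theorem 6.1]. Lifting these generators proves the claim. ∎

**(3.3) The stack $\widetilde M_{g,\beta}$.** Take $\Omega=\omega_{C/S}(x+y)$, and let $\widetilde M_{g,\beta}$ be the stack of triples $(m,G,\gamma)$. Its fibre over an $S$-point of $\mathcal N_{g,\beta}$ is $\operatorname{Spec}B$. This is a Zariski locally trivial torsor under the unipotent de Rham fundamental group $\operatorname{Aut}^\otimes(y^*)$.

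Suppose $C''$ is glued from $C$ and $C'$ along $y=x'$. Then $\omega_{C''/S}(x+y')$ restricts to $\omega_{C/S}(x+y)$ and to $\omega_{C'/S}(x'+y')$. So a unipotent connection on $\widehat C''$ restricts to both pieces, and
$$x^*E\xrightarrow{\ \gamma\ }y^*E=x'^*E\xrightarrow{\ \gamma'\ }y'^*E$$
is a de Rham path. This defines an associative composition
$$\widetilde M_{g,\beta}\times_X\widetilde M_{g',\beta'}\to\widetilde M_{g+g',\beta+\beta'}.$$
The poles at $x$ and $y$ are allowed for this purpose only. If $r\ge1$, restricting $\gamma$ to connections without these poles gives a $\flat$-path $\gamma^\flat$.

## 4. The holonomy morphism

**(4.1) Statement.** A connection $E$ defined near $fy(S)$ pulls back to a connection $f^*E$ on $\widehat C$.

**(4.1.1) Theorem.** *For all $g$ and $\beta$ there is a unique morphism $\widetilde u:\widetilde M_{g,\beta}\to\widehat\Pi_X$ such that $\xi=\widetilde u(m,G,\gamma)$ has source $fx$ and target $fy$, and*
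$$\xi_E=\gamma_{f^*E}$$
*for every unipotent connection $E$ defined near $fy(S)$. Moreover:*

*(a) The morphisms $\widetilde u$ are compatible with composition.*

*(b) In any étale coordinates, $\xi_w\in\mathfrak n^{|w|}$.*

*(c) If $r=0$, then $\xi$ is an identity. If $r\ge1$, then $\xi$ depends only on $\gamma^\flat$. In particular, for type $(0,1)$ it does not depend on $\gamma$.*

The construction below applies to either choice of $\Omega$, so it also defines $\widetilde u$ on $\flat$-paths.

**(4.2) Proof of Theorem 4.1.1.** We begin with an identity principle.

**(4.2.1) Lemma.** *A horizontal section $\Phi$ of $\mathcal B/\mathcal J^j\mathcal B$ with $e(y^*\Phi)=0$ in $A/\mathfrak n^j$ is zero.*

*Proof:* After base change we may assume $\mathfrak n^j=0$. By (2.2.1)(a) and dévissage, $\nabla:\mathcal J^j\mathcal B\to\mathcal J^j\mathcal B\otimes\Omega$ is bijective. So $\Phi$ comes from $H^0_\nabla(\mathcal B)=A$, on which $e$ is the identity. ∎

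Shrinking $S$, assume that $q=fy$ maps into a chart $U$. By (3.1.1), there are unique global sections $\Phi_w$ of $\mathcal B$ such that
$$\Phi_\emptyset=1,\qquad \nabla\Phi_{wi}=\Phi_w\,f^*dz_i,\qquad e(y^*\Phi_{wi})=0. \tag{4.2.2}$$
They satisfy the shuffle relations: by induction on length, both sides of a relation have the same derivative and the same value under $e\circ y^*$.

Since $f$ contracts $G$, we have $f^*z_i-q^*z_i\in\mathcal J$. Hence $f^*dz_i\in\mathcal J\Omega$, and induction with (4.2.1) gives
$$\Phi_w\in\mathcal J^{|w|}\mathcal B. \tag{4.2.3}$$
Let $\chi$ correspond to $\gamma$, and put
$$\xi=\sum_w\chi(x^*\Phi_w)\,D_w .$$
As $x^*\mathcal J=\mathfrak n$, we get $\xi_w\in\mathfrak n^{|w|}$. So the sum is finite, and it is group-like. It defines a point of $\widehat\Pi_X$ with target $q$, compatibly with base change.

We now compute its action on an arbitrary connection $E$ on $U$. Fix $j$ with $\mathfrak n^j=0$. For $v\in E(U)$ put
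$$\Theta_E(v)=\sum_w q^*(\nabla_wv)\otimes\Phi_w\ \in\ q^*E\otimes_AH^0(\widehat C,\mathcal B/\mathcal J^j\mathcal B).$$
The sum is finite by (4.2.3), and $\xi_E(v)=\chi(x^*\Theta_E(v))$. By (4.2.2),
$$\nabla\Theta_E(v)=\sum_i\Theta_E(\nabla_iv)\,f^*dz_i,\qquad e(y^*\Theta_E(v))=q^*v. \tag{4.2.4}$$

These equations determine $\Theta_E$. Indeed, suppose the difference of two solutions takes values in $\mathcal J^l$, with $0\le l<j$. Then its values are horizontal modulo $\mathcal J^{l+1}$, so they lie in $\mathcal J^{l+1}$ by (4.2.1).

For $E=\mathcal O$, the map $\phi\mapsto f^*\phi$ solves (4.2.4). Hence $\xi$ has source $fx$.

For unipotent $E$, Lemma 3.1.2 gives a horizontal map $f^*E\to q^*E\otimes\mathcal B$ which becomes the identity under $e\circ y^*$. It solves (4.2.4), so $\xi_E=\gamma_{f^*E}$.

By (1.2), this property characterizes $\xi$. Therefore $\xi$ is independent of the chart, and the local constructions glue to the required morphism. Part (b) was shown above. Part (a) follows from the characterization and the definition of composition in (3.3).

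For (c), if $r\ge1$, the connections $f^*E$ have no poles at $x$ and $y$, so only $\gamma^\flat$ enters. For type $(0,1)$ we have $H^\flat=0$, and there is just one $\flat$-path. If $r=0$, then $\widehat C=C$ maps to the affine scheme $U$. So $f$ factors through $S$ and $f^*dz_i=0$. ∎

**(4.3) Example: arcs.** Let $(C,y,f)$ be a $1$-pointed stable map, let $\sigma$ be a local parameter along $y$, and let $\epsilon\in\mathfrak n$. The stack $\overline M_{g,2}(X,\beta)$ is the universal curve over $\overline M_{g,1}(X,\beta)$, see [BM]. So the section $x=\{\sigma=\epsilon\}$ defines a $2$-pointed stable map. It has a ghost of type $(0,1)$.

Define $\Psi_w\in A[[\sigma]]$ by $\Psi_\emptyset=1$ and $\Psi_{wi}=\int_0^\sigma\Psi_w\,f^*dz_i$. Their pullbacks to $\widehat C$ solve (4.2.2). Hence
$$\xi_w=\Psi_w(\epsilon),\qquad\text{and similarly}\qquad I_\xi(\theta)=\int_0^\epsilon f^*\theta .$$

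## 5. The holonomy determines the path

**(5.1) Degenerations.** Let $R=k[[t]]$ and $L=k((t))$. Let $(C,x,y,f)$ be a stable map over $R$ whose generic fibre is smooth and is mapped birationally onto its image. Assume that on the special fibre both marked points lie in one connected component $G$ of $f_0^{-1}(o)$, for some $o\in X$.

With its reduced structure, $G$ is a ghost over each $R/t^j$, of some type $(h,r)$ with $r\ge1$. A path over $R$ means a compatible system of paths over the rings $R/t^j$.

**(5.1.1) Theorem.** *Two $\flat$-paths over $R$ with the same image under $\widetilde u$ are equal. In particular, this image is independent of the $\flat$-path if and only if $(h,r)=(0,1)$.*

**(5.2) Proof of Theorem 5.1.1.** Take $\Omega=\omega_{C/R}$, and let $\mathfrak C$ be the completion of $C$ along $G$. Let $H$ be the inverse limit of the modules of (2.2.1) over the rings $R/t^j$. It is free of rank $2h+r-1$. By the Mittag-Leffler condition, it is the first hypercohomology of $\mathcal O\to\Omega$ on $\mathfrak C$. Choose a chart $U\ni o$.

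**(5.2.1) Lemma.** *The classes of the forms $f^*\theta$, $\theta\in\Omega^1(U)$, span $H\otimes_RL$.*

*Proof:* Put $V=f^{-1}(U)$. The map $V\to U_R$ is proper, and it is finite over $L$. Let $\mathfrak p$ be the ideal of the point $(o,0)$ of $U_R$. By the theorem on formal functions [EGA, 4.1.5], for coherent $\mathcal F$ the group $H^i(\mathfrak C,\mathcal F)$ is a direct factor of the $\mathfrak p$-adic completion of $H^i(V,\mathcal F)$.

Since $V_L$ is affine, some power $t^c$ kills $H^1(V,\mathcal O)$, and hence $H^1(\mathfrak C,\mathcal O)$. So the image of $H^0(\mathfrak C,\Omega)$ in $H$ contains $t^cH$.

Let $H'\subset H$ be the image of $H^0(V,\Omega)$. Every element of $H^0(\mathfrak C,\Omega)$ is congruent modulo $\mathfrak p^j$ to an element of $H^0(V,\Omega)$. Sections of $\mathfrak p^j\Omega\subset\mathcal J^j\Omega$ are exact modulo $t^j$, by (2.2.1)(a). Thus $t^cH\subset H'+t^jH$ for all $j$, and so $t^cH\subset H'$. It follows that $\Omega^1(V_L)$ surjects onto $H\otimes L$.

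The map $V_L\to U_L$ is a closed embedding outside finitely many points. So the image of $\Omega^1(U_L)$ contains all forms on $V_L$ which vanish to sufficiently high order at a certain finite set. In characteristic $0$, any form on a smooth affine curve acquires such zeros after subtracting a suitable exact form. This proves the lemma. ∎

For forms $\theta_1,\dots,\theta_d\in\Omega^1(U)$, let $E$ be the unipotent connection with basis $v_0,\dots,v_d$ and
$$\nabla v_0=0,\qquad \nabla v_i=\theta_iv_{i-1}.$$
Let $\ell$ be the coordinate dual to $v_0$, and put $\Phi_i=\varphi_\ell(v_i)$. Then $\Phi_0=1$ and $\nabla\Phi_i=\Phi_{i-1}f^*\theta_i$.

By induction and the definition of $\mathcal B_d$, the section $\Phi_d$ lies in $\mathcal B_d$ and has image $\pm[f^*\theta_1]\otimes\dots\otimes[f^*\theta_d]$ in $\mathcal B_d/\mathcal B_{d-1}$.

Let $B_d$ be the inverse limit of the modules $x^*\mathcal B_d$ over the rings $R/t^j$. It is a free $R$-module of finite rank, with graded pieces $H^{\otimes i}$, $i\le d$. By (5.2.1), the elements $x^*\Phi_i$, for $i\le d$ and all choices of forms, span $B_d\otimes L$.

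On the other hand, $\chi(x^*\Phi_i)=\ell(\xi_Ev_i)$ by Theorem 4.1.1. So $\xi$ determines the $R$-linear maps $\chi:B_d\to R$, and hence the path. Finally, by (3.2.1) the $\flat$-path is unique exactly when $2h+r-1=0$. ∎

**(5.3) Example.** Every type $(h,r)$ with $r\ge1$ occurs in (5.1), already for $X=\mathbb P^2$. Take a smooth curve $\Sigma$ of genus $h$, and generators $F_1,F_2$ of its function field whose poles together form a set of $r$ points. Let $N$ be divisible by the pole orders of the pair $(F_1,F_2)$.

At a pole of order $l$, with local parameter $\sigma$, blow up the ideal $(\sigma,t^{N/l})$ on $\Sigma_R$. Then $(t^NF_1,t^NF_2)$ extends to a morphism to $\mathbb P^2$ which contracts $\Sigma$ and none of the $r$ exceptional curves. Mark two further points of $\Sigma$.

## 6. The image of the holonomy morphism

**(6.1) Statement.** Let $A$ be a local Artinian $k$-algebra with residue field $k$ and maximal ideal $\mathfrak m$. Let $\widehat\Pi^+_X(A)$ be the set of $\xi\in\widehat\Pi_X(A)$ with $\xi_w\in\mathfrak m^{|w|}$ for all $w$. Part (a) below shows that this condition does not depend on the chart.

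**(6.1.1) Theorem.** *(a) The image of $\coprod_{g,\beta}\widetilde M_{g,\beta}(A)$ under $\widetilde u$ is $\widehat\Pi_X^+(A)$.*

*(b) Every point of $\widehat\Pi_X(A)$ lies in the image after a finite free extension of $A$.*

*(c) For $k=\mathbb C$, the image of $\coprod_\beta\widetilde M_{0,\beta}(A)$ equals $\widehat\Pi_X^+(A)$ for all $A$ if and only if $X$ is rationally connected.*

**(6.2) Proof of Theorem 6.1.1.** (a) One inclusion is (4.1.1)(b). For the other, we first show that each $\xi\in\widehat\Pi_X^+(A)$ is a product of elements $\exp(\epsilon D_i)$ with $\epsilon\in\mathfrak m$.

If $\xi-1$ starts in degree $d$, then its part of degree $d$ is primitive. That part is therefore a sum of terms
$$\epsilon_1\cdots\epsilon_d\,[D_{i_1},[D_{i_2},\dots,D_{i_d}]\dots],\qquad \epsilon_l\in\mathfrak m.$$
Each term is the leading term of an iterated group commutator of the $\exp(\epsilon_lD_{i_l})$. Dividing by these commutators raises $d$. The process stops because $\mathfrak m$ is nilpotent.

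By (4.1.1)(a), it remains to realize $\exp(\epsilon D_i)$ with any given target $q\in U(A)$. Choose $N\ge2$ with $\epsilon^N=0$. Let
$$\iota:\operatorname{Spec}A[\sigma]/\sigma^N\to U$$
be the arc starting at $q$ along which $z_i$ increases by $\sigma$ and the other coordinates are constant. By (4.3), it suffices to extend $\iota$ to a map from a smooth proper curve over $A$ with connected fibre.

For $n=1$ take $X_A$. For $n\ge2$, choose a sufficiently ample line bundle, and $n-1$ general sections vanishing on the curvilinear subscheme $\iota\otimes_Ak$. Their differentials at its closed point are independent. By Bertini's theorem they cut out a smooth connected curve.

Restriction of sections from $X_A$ to $\iota$ is a surjection of free $A$-modules. So our sections lift to sections on $X_A$ vanishing on $\iota$. These cut out the required curve.

(b) Adjoin a $|w|$th root of each of the finitely many nonzero $\xi_w$ with $w\neq\emptyset$.

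(c) Let $X$ be rationally connected. We must extend $\iota$ to $\mathbb P^1_A$. Consider the open set of nonconstant maps $f:\mathbb P^1\to X$ with $H^1(f^*T_X(-N))=0$. Restriction from this set to the variety of jets $\operatorname{Spec}k[\sigma]/\sigma^N\to X$ is smooth. Its image is therefore open, and it is stable under rescaling of $\sigma$.

Every $o\in X$ is the value at $0$ of a map $f_1:\mathbb P^1\to X$ with $f_1^*T_X$ ample [Ko, IV.3.9–3.10]. The map $f_1(\sigma^N)$ shows that the image contains the constant jet at $o$. Any jet at $o$ tends to the constant one under rescaling, so the image contains all jets. By smoothness, $\iota$ extends over $A$.

Suppose $X$ is not rationally connected. Its maximal rationally connected fibration is a proper dominant morphism $\rho:X^0\to Z$, with $X^0\subset X$ open and $\dim Z>0$. Every rational curve meeting a very general fibre lies in that fibre [Ko, IV.5]. Choose $o$ in such a fibre, and $i$ with $d\rho(\partial_i)\ne0$ at $o$.

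Let $A=k[\epsilon]/\epsilon^2$, and suppose $1+\epsilon D_i$, with target $o$, comes from a map $f$ of genus $0$. Then $\rho f$ is constant on the closed fibre, so it factors through $\operatorname{Spec}A$. Hence $\rho fx=\rho fy$, which contradicts $d\rho(\partial_i)\neq0$. ∎

## 7. Non-existence of morphisms from $\widehat M_{g,\beta}$

**(7.1) Statement.**

**(7.1.1) Theorem.** *(a) Let $X=\mathbb P^n$, $n\ge2$. There are no morphisms $\widehat u_\beta:\widehat M_{0,\beta}\to\widehat\Pi_X$, $\beta=1,2$, compatible with source, target and composition. In particular, [K, Theorem 7.3.5] fails for $X$.*

*(b) For arbitrary $X$, the following holds if and only if $\dim X=1$: for all $g,\beta$ there is a morphism $\widehat M_{g,\beta}\to\widehat\Pi_X$, compatible with source and target, which agrees with $\widetilde u$ on families having a ghost of type $(0,1)$.*

**(7.2) A family of conics.** Consider the conics $z_1z_2=\tau$ in a coordinate plane of $\mathbb P^n$. Define
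$$W=\{a'=\lambda a,\ \ b=\lambda b'\}\subset\mathbb A^4_{a,b,a',b'}\times\mathbb P^1_\lambda .$$
The projection $W\to\mathbb A^2_{a,b}$, with the section $\lambda=1$ and the map $(z_1,z_2)=(a',b')$, is the affine part of a family of $1$-pointed stable conics $z_1z_2=ab$.

Being part of the universal curve, $W$ carries a family of $2$-pointed stable conics, with
$$fy=(a,b),\qquad fx=(a',b').$$
We use three subschemes of $W$.

* The curve $\Lambda\simeq\mathbb P^1$, on which $a=b=a'=b'=0$. Over it, the family consists of the two axes joined by a ghost of type $(0,2)$. So all thickenings of $\Lambda$ map to $\widehat M_{0,2}$.
* The divisor $\lambda=1$. Over it there is a ghost of type $(0,1)$, so its thickenings also map to $\widehat M_{0,2}$.
* The divisors $\lambda=0$ and $\lambda=\infty$. Over them, the family is the composition of two families of lines, one on each axis, joined at the origin. This is clear where $fx$ and $fy$ are nonzero. It follows everywhere because these divisors are smooth and the moduli stack is separated.

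Let $W_\Lambda$ be the thickening defined by $(a,b,a',b')^3$. On the set $\lambda\ne0,\infty$, a function $F$ on $W_\Lambda$ has an expansion
$$F=\sum_{i+j\le2}a^ib^jF_{ij}(\lambda),\qquad F_{ij}\in k[\lambda,\lambda^{-1}]. \tag{7.2.1}$$

**(7.2.2) Lemma.** *If $F$ vanishes on $\lambda=0$ and on $\lambda=\infty$, then $F_{11}$ is constant.*

*Proof:* Near $\lambda=0$, coordinates are $\lambda,a,b'$, and $abF_{11}=ab'\,\lambda F_{11}$. So $\lambda F_{11}$ is regular and vanishes at $0$, which means that $F_{11}$ is regular there. Near $\lambda=\infty$, use the coordinates $\lambda^{-1},a',b$ in the same way. ∎

**(7.3) Proof of Theorem 7.1.1(a).** Suppose the $\widehat u_\beta$ exist. For each family $m$, write $I_m$ for the functional (1.3) of $\widehat u_\beta(m)$.

We first make these functionals equivariant. The group $\Gamma=GL_{n+1}$ acts on $X$. Since it is reductive, there is an invariant linear functional $\int:k[\Gamma]\to k$ with $\int1=1$. Let $\alpha$ be the universal element of $\Gamma$. If $m$ is a family over $A$, then $\alpha m$ is a family over $k[\Gamma]\otimes A$. Put
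$$\bar I_m(\theta)=\int I_{\alpha m}(\alpha_*\theta)\in A .$$
The functionals $\bar I_m$ retain all the properties listed at the end of (1.3). In addition,
$$\bar I_{\alpha m}(\theta)=\bar I_m(\alpha^*\theta)\qquad\text{for }\alpha\in\Gamma(k). \tag{7.3.1}$$
Let $F$ be the function $\bar I(z_2\,dz_1)$ on $W_\Lambda$. We compute $F_{11}$ in two ways.

*Lines.* A family of lines on one axis is fixed by rescaling the other coordinate, and this rescales $z_2\,dz_1$. By (7.3.1), $\bar I(z_2\,dz_1)=0$ on such a family. By additivity, $F$ vanishes on $\lambda=0$ and on $\lambda=\infty$. So $F_{11}$ is constant.

*Smooth conics.* Let $m$ be the family over $k[\epsilon]/\epsilon^2$ given by a fixed smooth conic, a fixed point $y$, and $x=y+\epsilon v$, where $v\neq0$ is tangent to the conic. We claim that
$$\bar I_m(\theta)=\epsilon\,\theta(v). \tag{7.3.2}$$
To see this, use temporary affine coordinates in which the conic is $(\sigma,\sigma^2,0,\dots,0)$, with $y=0$ and $v=\partial_\sigma$. The element $\operatorname{diag}(c,c^2,\dots,c^2)$ transforms $m$ into its pullback along $\epsilon\mapsto c\epsilon$. By (7.3.1), $\bar I_m$ sends forms of weight $j$ into $k\epsilon^j$, so it kills them for $j\ge2$. The only remaining monomial form is the differential of the first coordinate, and its integral is $\epsilon$. This proves (7.3.2).

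Now consider the subscheme $(\lambda-1)^2=0$ of $W$. It is $\mathbb A^2\times\operatorname{Spec}k[\epsilon]/\epsilon^2$, with $\epsilon=\lambda-1$. By (7.3.2), $\bar I(z_2\,dz_1)=ab\epsilon$ over each closed point with $ab\ne0$, and hence on this whole subscheme. Restricting to its intersection with $W_\Lambda$, we get
$$F_{11}\equiv\lambda-1\pmod{(\lambda-1)^2}.$$
So $F_{11}$ is not constant, a contradiction. ∎

**(7.4) Proof of Theorem 7.1.1(b).** If $X$ is a curve, the free Lie algebroid on $T_X$ is $T_X$ itself. Then $\widehat\Pi_X$ is the formal neighborhood of the diagonal [K, A.6.6], and $(fx,fy)$ is the required morphism.

Let $n\ge2$, and choose a smooth surface $Y\subset X$. In a sufficiently ample linear system on $Y$, choose a curve with a node at a point $o$ and no other singularity, and a second curve missing $o$. Near the nodal member, their pencil is a family of stable maps to $X$. By the Morse lemma, the parameter of the pencil equals $z_1z_2$ in suitable formal coordinates on $Y$ at $o$.

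Adding two marked points near $o$, as in (7.2), gives a family over $W_\Lambda$ in some $\widehat M_{g,\beta}$. Choose a $1$-form $\theta$ on $X$ near $o$ which restricts to $z_2\,dz_1$ on $Y$, up to terms of higher order.

Suppose the morphism exists, and let $F=I(\theta)$ on $W_\Lambda$. Over the subschemes $(\lambda-1)^N=0$ of $W_\Lambda$ there is a ghost of type $(0,1)$. So (4.3) computes $F$ there by integrating along $\zeta\mapsto(a\zeta,b/\zeta)$:
$$F=ab\int_1^\lambda\frac{d\zeta}{\zeta}.$$
Thus the Laurent polynomial $F_{11}$ of (7.2.1) has the same Taylor series at $1$ as $\log\lambda$. This is impossible. ∎

## 8. Remarks

**(8.1) The fundamental solution.** The proof in [K] rests on its Lemma 7.4.2, which asserts that $f^*E$ has a horizontal trivialization on $\widehat C$. Consider the family (7.2) with $\lambda=2$, over $k[a,b]/(a^2,b^2)$, and the connection $d-z_2\,dz_1$. On the part $\zeta\ne0,\infty$ of the ghost, the pullback is $d-ab\,d\zeta/\zeta$. A horizontal trivialization would be a constant multiple of $1+ab\log\zeta$, which is not a regular function. The maps $\Theta_E$ of (4.2), with coefficients in $\mathcal B$, take the place of that lemma.

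**(8.2) An open question.** Theorem 7.1.1(b) decides, for every $X$, whether the single-valued holonomy extends in all genera and degrees. One may also ask which $X$ admit morphisms that are compatible with source, target and composition but are unrelated to holonomy. Curves do, and $\mathbb P^n$ with $n\ge2$ does not. We have not determined the answer for general $X$.

## References

[AIK] F. Andreatta, A. Iovita, M. Kim, *A $p$-adic nonabelian criterion for good reduction of curves*, Duke Math. J. **164** (2015), 2597–2642.

[BM] K. Behrend, Yu. Manin, *Stacks of stable maps and Gromov–Witten invariants*, Duke Math. J. **85** (1996), 1–60.

[C] K.-T. Chen, *Iterated path integrals*, Bull. Amer. Math. Soc. **83** (1977), 831–879.

[CDS] B. Chiarellotto, V. Di Proietto, A. Shiho, *Comparison of relatively unipotent log de Rham fundamental groups*, arXiv:1903.03361.

[De] P. Deligne, *Le groupe fondamental de la droite projective moins trois points*, in: Galois groups over $\mathbb Q$, Springer, 1989, 79–297.

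[EGA] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique III*, première partie, Publ. Math. IHES **11** (1961).

[K] M. Kapranov, *Free Lie algebroids and the space of paths*, arXiv:math/0702584. Statement numbers refer to this version.

[Kae] R. H. Kaenders, *New period mappings for plane curve singularities*, arXiv:math/9802011.

[Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[Re] C. Reutenauer, *Free Lie Algebras*, Oxford Univ. Press, 1993.
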